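\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\grad}{\mathop{\rm grad}\nolimits}
\newcommand{\cD}{{\cal D}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Multi-centered black holes\\[3mm] in arbitrary cosmological flows}

\vspace{25pt}

\underline{ABSTRACT}
\end{center}

We classify the non-rotating, electrically charged, time-dependent backgrounds of Einstein-Maxwell-scalar theories in $D\geq4$ that are built from arbitrary harmonic functions. Every such family is generated by one concave function, and there are four classes. The linear shift in time, known from supergravity with gauged non-compact $R$-symmetry, is the only possibility if there are fewer scalars than vectors. One of the other classes puts no condition on the scalar sector. For any sigma model, any potential and any spatially flat cosmology whose scalars trace an embedded curve, we give in closed form a gauge coupling for which any number of charged centers can be added exactly. In an expanding universe each center below a critical size is a black hole, and we extend the solution through its horizon. An analytic model is presented in which these black holes live in a flow between two different de Sitter spaces. In a limit of this model, where the gauge kinetic function diverges at the early vacuum, the curvature of the multi-centered solution is bounded everywhere.

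\newpage

\section{Introduction}

Few exact solutions describe several black holes in an expanding universe. Most of them descend from the Kastor-Traschen solution \cite{KT}, in which the harmonic function of the Majumdar-Papapetrou metric is shifted by a term linear in time. Behrndt and Cveti\v c \cite{BC}, building on \cite{LS}, turned this into a rule for $N$=2 supergravity with gauged non-compact $R$-symmetry, where every harmonic function of a BPS solution is shifted in this way. They observed that the flows driven by vector multiplets begin in a singularity, and they asked for backgrounds that connect two de Sitter vacua.

Within these ``fake'' supergravities the solutions with a time-like Killing spinor bilinear have since been classified \cite{fake}. Multi-centered black holes are known for power-law expansion \cite{GM,MN} and for a potential that is a sum of three exponentials \cite{CK1}. For a single dilaton with exponential couplings, solutions were found in \cite{MS}, and their harmonic structure was recently derived from the field equations in \cite{FF}. In all these cases the scalar sector is very special. An arbitrary scale factor was reached in \cite{CK2}, but with a perfect fluid whose density and pressure are read off from the Einstein tensor. A single black hole in a flow between two de Sitter vacua has been treated perturbatively \cite{GKT}.

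Our aim is to find out exactly which theories have backgrounds of this kind. We assume no supersymmetry, and all kinetic terms have the correct sign. It turns out that the scalar metric and the potential can be chosen freely, and that only the gauge coupling has to be adjusted.

The simplest example shows how this works. Consider the four-dimensional action
\begin{equation}
S_4=\int\sqrt{-g}\,\Big[\frac R2-\frac12(\partial\phi)^2-V(\phi)-\frac14\,G(\phi)F^2\Big]
\end{equation}
with any potential, and take a neutral cosmology with a monotonic scalar, written as
\begin{equation}
ds^2=-\frac{dt^2}{f(t)^2}+f(t)^2\,dx^idx^i\ ,\qquad \phi=\varphi(t)\ .
\end{equation}
Given a positive harmonic function $h(x)$, make the replacement
\begin{equation}\label{rule}
f(t)\ \to\ \Omega=h\,f(t/h)\ ,\qquad \varphi(t)\ \to\ \varphi(t/h)\ ,\qquad A=\sqrt2\;\partial_h\ln\Omega\;dt\ .
\end{equation}
We shall see that this is again a solution, provided that
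\begin{equation}\label{G4}
\frac1{G(\varphi(\sigma))}=(f-\sigma f')^2-\sigma^2ff''\ ,\qquad f=f(\sigma)\ .
\end{equation}
The right-hand side is positive, because the Einstein equations give $f''<0$. It does not involve $h$, so one and the same theory accommodates all numbers, charges and positions of the centers. For de Sitter space, $f=1+\lambda t$, one gets $G=1$ and $\Omega=h+\lambda t$, which is the linear shift.

In Section 2 we give necessary and sufficient conditions for a family of backgrounds built from harmonic functions, and we solve them. The rule (\ref{rule}) is established in Subsection 3.1 for any dimension and any number of scalars. Subsection 3.2 contains an explicit model with two de Sitter vacua, and in Subsection 3.3 we examine when the early singularity can be removed. In Section 4 we show that the centers have regular horizons. Section 5 lists what remains open, and the longer calculations are collected in the Appendix.

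\section{Cosmological backgrounds in $D$ dimensions}

Throughout we write
\begin{equation}
n=D-3\geq1\ ,\qquad \kappa=\frac{n+1}{n}\ ,
\end{equation}
and consider $k$ Abelian gauge fields coupled to neutral scalars on a manifold ${\cal M}$,
\begin{equation}\label{action}
S_D=\int\sqrt{-g}\,\Big[\frac R2-V-\frac12\,g_{AB}\,\partial\phi^A\cdot\partial\phi^B-\frac14\,G_{IJ}\,F^I_{\mu\nu}F^{J\mu\nu}\Big]\ .
\end{equation}
The matrices $g_{AB}(\phi)$ and $G_{IJ}(\phi)$ are positive definite, and $G^{IJ}$ is the inverse of $G_{IJ}$. We denote the inner product, gradient and covariant derivative on ${\cal M}$ by $\langle\,,\rangle$, $\grad$ and $\cD$. In five dimensions a Chern-Simons term may be added, since all our fields have $F^I\wedge F^J=0$.

Let $N>0$, $B>0$, $\phi^A$ and $\chi^I$ be smooth functions on a convex open set with coordinates $y^\alpha=(t,h_I)$, $I=1,\dots,k$. A dot stands for $\partial_t$, and $\partial^I=\partial/\partial h_I$. We require $\det(\partial^I\chi^J)\neq0$, so that the $k$ gauge fields are switched on independently. We call these functions a {\it harmonic family} if
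\begin{equation}\label{ansatz}
ds^2=-N^2dt^2+B^2\,\hat g_{ij}\,dx^idx^j\ ,\qquad A^I=\chi^I\,dt\ ,\qquad \phi^A
\end{equation}
solve the equations of motion for flat $\hat g$ and for every choice of locally defined harmonic functions $h_I(x)$. Nothing is assumed about the dependence on time. In Appendix A we prove the following.

\begin{quote}\it
Up to a reparameterization of $t$, a constant linear transformation of the $h_I$ and a gauge transformation, every harmonic family has the form
\begin{equation}\label{sol}
ds^2=-\Omega^{-2}dt^2+\Omega^{2/n}\,\hat g_{ij}\,dx^idx^j\ ,\qquad A^I=\sqrt\kappa\;\partial^I\ln\Omega\;dt\ ,
\end{equation}
where the functions $\Omega(y)>0$ and $\phi(y)$ satisfy
\begin{align}
\langle\partial_\alpha\phi,\partial_\beta\phi\rangle&=-\kappa\,\Omega^{-1}\,\partial_\alpha\partial_\beta\Omega\ ,\label{C1}\\
G^{IJ}(\phi)&=\partial^I\Omega\,\partial^J\Omega-\Omega\,\partial^I\partial^J\Omega\ ,\label{C2}\\
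V(\phi)&=\frac\kappa2\,\big[\,\Omega\ddot\Omega+(2\kappa-1)\,\dot\Omega^2\,\big]\ ,\label{C3}
\end{align}
as well as
\begin{equation}\label{C4}
\Omega^2\,\cD_t\dot\phi+2\kappa\,\Omega\dot\Omega\,\dot\phi+\grad V=0\ ,\qquad
\Omega^2\,\cD^I\partial^J\phi=\frac\kappa2\,\grad G^{IJ}\ .
\end{equation}
Conversely, these conditions give a solution for every Ricci-flat $\hat g$ and all harmonic functions on it. The components of (\ref{C4}) along the vectors $\partial_\alpha\phi$ follow from (\ref{C1})--(\ref{C3}).
\end{quote}

By (\ref{C1}), $\Omega$ is a concave function of all $k+1$ variables, with time on the same footing as the harmonic functions. Hessian metrics were found to govern static multi-centered solutions by Mohaupt and Waite \cite{MW}, and (\ref{C1}) is the time-dependent version of their structure.

Let $m$ be the rank of $d\phi$, i.e.\ the number of independent scalars that vary in the family, and let $\Sigma\subset{\cal M}$ be the $m$-dimensional submanifold that they sweep out. The conditions above are solved in Appendix B.

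\begin{quote}\it
Near every point of an open dense set, and after a constant translation of the $y^\alpha$, a harmonic family belongs to one of four classes:
\begin{itemize}
\item[(i)] $m=k+1$, with no further condition on $\Omega(t,h_I)$;
\item[(ii)] $m=k$, and $\Omega(t,h_I)$ is homogeneous of degree one;
\item[(iii)] $m=k$, and $\Omega=\Omega(H_I)$, where $H_I=h_I+\lambda_I\,t$ with constant $\lambda_I$;
\item[(iv)] $m=k-1$, and $\Omega=\Omega(H_I)$ is homogeneous of degree one in these $H_I$.
\end{itemize}
The scalars are invariant under the corresponding dilatation and translation. Conversely, every positive concave function of one of these types whose Hessian has rank $m$ gives, locally, a harmonic family of a theory (\ref{action}) with ${\cal M}=\Sigma$. Its couplings are defined by (\ref{C1})--(\ref{C3}).
\end{quote}

In particular, a theory with fewer scalars than vectors can only have families of class $(iv)$. This is the field content of five-dimensional supergravity with vector multiplets, and hence the shift rule of \cite{BC} is forced there. The rule does not need a cubic prepotential, however. It works for every homogeneous concave function of the right rank, in every dimension.

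The first order equations are also a consequence and not an assumption. Put $W=\dot\Omega/n$ and $\partial_\tau=\Omega\,\partial_t$. The $t\alpha$ components of (\ref{C1}) read $\langle\partial_\tau\phi,\partial_\alpha\phi\rangle=-(n+1)\,\partial_\alpha W$. Therefore $W$ is a function on $\Sigma$, and at every point $x$ we have
\begin{equation}\label{flow}
\partial_\tau\ln B=W\ ,\qquad \partial_\tau\phi=-(D-2)\grad_\Sigma W\ .
\end{equation}
On $\Sigma$, eq.\ (\ref{C3}) becomes
\begin{equation}\label{pot}
V=\frac{(D-1)(D-2)}2\,W^2-\frac{(D-2)^2}2\,|\grad_\Sigma W|^2\ .
\end{equation}
These are the usual equations of a cosmological flow with superpotential $W$ \cite{BC,HJ}.

The known solutions are easily located. Class $(iv)$ contains $\Omega=H$ \cite{KT}, the non-rotating solutions of \cite{BC}, for example $\Omega^3=H_1H_2H_3$ in five and $\Omega^4=H_1H_2H_3H_4$ in four dimensions, and $\Omega=H_1^pH_2^{1-p}$ \cite{GM,MN,CK1}. The dilatonic solution $\Omega=H^p$ with $0<p<1$ \cite{MS,FF} is in class $(iii)$. We now turn to class $(ii)$.

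\section{Cosmological backgrounds for a given potential}

So far $\Omega$ has determined the theory. In applications one would rather prescribe ${\cal M}$, $V$ and a cosmology, and then ask for black holes. A single gauge field is enough for this.

\subsection{Adding charged centers to a flow}

Let $ds^2=-d\tau^2+a(\tau)^2dx^idx^i$ and $\phi=\varphi(\tau)$ be any solution of (\ref{action}) with $F=0$. We assume that, on the time interval considered, $\varphi$ has non-zero velocity and traces an embedded curve in ${\cal M}$. For one scalar this just says that its velocity does not vanish. It also holds for every non-constant gradient flow of a superpotential, since $W$ is strictly monotonic along the flow. Choose an instant $\tau_0$ in the interval and define
\begin{equation}\label{sigma}
\sigma=\int_{\tau_0}^\tau a^n\,d\tau\ ,\qquad f(\sigma)=a^n\ .
\end{equation}
With primes for $\sigma$-derivatives, the Hubble rate is $W=f'/n$ and the equations of motion read
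\begin{equation}\label{frw}
\begin{gathered}
\langle\varphi',\varphi'\rangle=-\kappa\,\frac{f''}f\ ,\qquad V=\frac\kappa2\big[ff''+(2\kappa-1)f'^2\big]\ ,\\
f^2\,\cD_\sigma\varphi'+2\kappa ff'\varphi'+\grad V=0\ .
\end{gathered}
\end{equation}
In a tubular neighborhood of the curve, let $\sigma(\phi)$ be the parameter of the point from which $\phi$ is reached along a normal geodesic. Our main result is the following.

\begin{quote}\it
Define the gauge coupling near the curve by
\begin{equation}\label{G}
\frac1{G(\phi)}=f^2-2\sigma ff'+2\kappa\,\sigma^2f'^2-\frac2\kappa\,\sigma^2\,V(\phi)\ ,
\end{equation}
where $\sigma=\sigma(\phi)$ and $f=f(\sigma)$. Then $G>0$ near the curve, and (\ref{sol}) with
\begin{equation}\label{main}
\Omega=h\,f(t/h)\ ,\qquad \phi=\varphi(t/h)
\end{equation}
is a solution for every positive harmonic function $h$ on every Ricci-flat space, wherever $t/h$ lies in the range of $\sigma$.
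\end{quote}

To prove this we set $\sigma=t/h$ and compute
\begin{equation}
\dot\Omega=f'\ ,\qquad \partial_h\Omega=f-\sigma f'\ ,\qquad
\partial_\alpha\partial_\beta\Omega\;dy^\alpha dy^\beta=h\,f''\,d\sigma^2\ .
\end{equation}
Hence (\ref{C1}), (\ref{C3}) and the first equation in (\ref{C4}) reduce to the three equations (\ref{frw}). Condition (\ref{C2}) asks that, on the curve,
\begin{equation}\label{Gcurve}
G^{-1}=(f-\sigma f')^2-\sigma^2ff''=(f-\sigma f')^2+\kappa^{-1}\sigma^2f^2\,\langle\varphi',\varphi'\rangle\ .
\end{equation}
This agrees with (\ref{G}) by the second equation in (\ref{frw}). It is positive, since the last term is positive for $\sigma\neq0$ and $f(0)>0$. It remains to check the components of the second equation in (\ref{C4}) normal to the curve. We have $\Omega^2\cD_h\partial_h\phi=f^2(\sigma^2\cD_\sigma\varphi'+2\sigma\varphi')$, and by (\ref{frw}) its normal part is $-\sigma^2\grad^\perp V$. The normal derivatives of $\sigma(\phi)$ vanish on the curve, so (\ref{G}) gives the same value for $\frac\kappa2\grad^\perp G^{-1}$. This completes the proof.

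Only the value and the first derivatives of $G$ on the curve matter, and elsewhere it can be chosen at will. For flat $\hat g$ and
\begin{equation}\label{multi}
h=1+\sum_{i}\frac{\ell_i^{\,n}}{|x-x_i|^n}\ ,\qquad \ell_i>0\ ,
\end{equation}
we obtain a finite number of centers with arbitrary positions and with charges proportional to $\ell_i^{\,n}$. Since $t/h$ lies between $0$ and $t$, the solution is smooth away from the centers for as long as the original cosmology is, and it approaches that cosmology for $|x|\to\infty$. For $f=(1+\lambda\sigma)^p$ one recovers the solution of \cite{GM,MN} with equal charges, the two gauge fields being merged into one.

There is essentially no other choice of $G$. A harmonic family with $k=1$ that contains the given cosmology and stays on its curve has $m=1$, and so it is locally of class $(ii)$ or $(iii)$. In class $(ii)$ homogeneity gives (\ref{main}), with some origin of $\sigma$ that need not lie in the interval. In class $(iii)$ one has $\Omega=f(t+ch)$ and $G^{-1}=c^2(f'^2-ff'')$, which is the limit of (\ref{Gcurve}) in which this origin is sent to infinity. Up to normalization, the admissible couplings along the curve thus form a one-parameter family.

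\subsection{Black holes in a flow between two de Sitter vacua}

For supergravity with vector multiplets it is known that no flow connects two extrema of the superpotential \cite{nogo}. The same obstruction is present in all of class $(iv)$. At a fixed point with $W>0$ the vector $H_I$ is a positive multiple of $\lambda_I$. All nearby lines $H_I=h_I+\lambda_It$ approach this direction for $t\to\infty$, and so no flow can start there.

Class $(ii)$ has no such obstruction, and we can give an elementary example. Let $\lambda>0$, $1<\nu<2$ and $0<\theta_0<\pi/2$, and define
\begin{equation}\label{model}
z=e^{i\theta_0}h+i\lambda t=|z|\,e^{i\theta}\ ,\qquad \Omega=|z|\,\sin\nu\theta\ ,\qquad 0<\theta<\frac\pi2\ .
\end{equation}
The Hessian of $|z|\,F(\theta)$ is $|z|\,(F+F'')\,d\theta^2$, so by (\ref{C1}) the canonical scalar is $\phi=\sqrt{\kappa(\nu^2-1)}\;\theta$. Using
\[
\partial_t|z|=\lambda\sin\theta\ ,\quad |z|\,\partial_t\theta=\lambda\cos\theta\ ,\quad
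\partial_h|z|=\cos(\theta-\theta_0)\ ,\quad |z|\,\partial_h\theta=-\sin(\theta-\theta_0)\ ,
\]
we find
\begin{align}
W&=\frac\lambda n\,\big(\sin\theta\sin\nu\theta+\nu\cos\theta\cos\nu\theta\big)\ ,\label{Wmodel}\\
G^{-1}&=\big[\sin\nu\theta\cos(\theta-\theta_0)-\nu\cos\nu\theta\sin(\theta-\theta_0)\big]^2
+(\nu^2-1)\sin^2\!\nu\theta\,\sin^2(\theta-\theta_0)\ ,\label{Gmodel}
\end{align}
and the potential is given by (\ref{pot}). Since $\partial_\theta W=-\frac\lambda n(\nu^2-1)\cos\theta\sin\nu\theta$, the superpotential decreases monotonically between two extrema at $\theta=0$ and $\theta=\pi/2$. These are de Sitter vacua with Hubble rates
\begin{equation}
W_{\rm early}=\frac{\lambda\nu}n\ ,\qquad W_{\rm late}=\frac\lambda n\,\sin\frac{\nu\pi}2\ ,
\end{equation}
whose ratio takes every value larger than one as $\nu$ varies. The function (\ref{Gmodel}) vanishes only if $\sin\nu\theta$ and $\sin(\theta-\theta_0)$ both do, so it is positive along the whole flow, including the two vacua. For $\nu=3/2$ and $\theta_0=\pi/4$ it has no zero at all. In this case $V$ and $G^{-1}$ are trigonometric polynomials, and we have an analytic theory of one periodic scalar and one vector.

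With $h$ as in (\ref{multi}), the angle $\theta$ runs at every point from $0$ at $\lambda t=-h\sin\theta_0$ to $\pi/2$ at $t\to\infty$. Far from the centers this is the regular flow from one de Sitter space to the other.

\subsection{The singularity at early times}

We can now ask whether the early vacuum also removes the singularity of the charged solution. For $k=1$, any spatial vector orthogonal to $\nabla h$ is an eigenvector of the Ricci tensor. By (\ref{matter}) its eigenvalue is
\begin{equation}\label{eigen}
\frac{2V}{n+1}+\frac1n\;\frac{|\nabla h|^2}{G\;\Omega^{2\kappa}}\ .
\end{equation}
Suppose that the flow starts from a de Sitter vacuum with $W_{\rm early}>0$. The integral (\ref{sigma}) then converges for $\tau\to-\infty$, so that $f$ vanishes at a finite value $\sigma_-$. There are two cases.

Case $(a)$: $\tau_0$ is finite, and so $\sigma_-<0$. Then $G^{-1}\geq(f-\sigma f')^2\to(n\sigma_-W_{\rm early})^2>0$, and (\ref{eigen}) diverges for $t\to\sigma_-h(x)$ wherever $\nabla h\neq0$. The electric field makes the beginning singular, even though the neutral flow is regular. In fact (\ref{eigen}) shows that this happens in any family with $k=1$ in which $\Omega\to0$ while $V$ and $G$ stay bounded. A second extremum of $W$ is therefore not sufficient by itself.

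Case $(b)$: $\tau_0\to-\infty$, and so $\sigma_-=0$. In the model of Subsection 3.2 this is the choice $\theta_0=0$, for which
\begin{equation}\label{regular}
\Omega=\lambda t\;\frac{\sin\nu\theta}{\sin\theta}\ ,\qquad \tan\theta=\zeta\equiv\frac{\lambda t}h\ ,\qquad t>0\ .
\end{equation}
Now $G^{-1}$ is positive for $0<\theta\leq\pi/2$ and behaves as $\nu^2(\nu^2-1)\,\theta^4$ at the early vacuum.

\begin{quote}\it
For any $h$ of the form (\ref{multi}), the metric given by (\ref{regular}) extends through the centers to all of $\{t>0\}\times\mathbb R^{D-1}$. It is $C^2$ there, and analytic if $D$ is odd. The components of its Riemann tensor in the comoving orthonormal frame are uniformly bounded.
\end{quote}

To see this, let $u=\ln\Omega$, and let $\Psi$ stand for either $W$ or $u-\ln\lambda t$. Both are even analytic functions of $\theta\in[-\frac\pi2,\frac\pi2]$, and hence analytic functions of $\zeta^2$. At a distance $r$ from a center, $h^{-2}=r^{2n}(\ell^n+r^n\tilde h)^{-2}$ with analytic $\tilde h$. This is $C^2$ for all $n$ and analytic for even $n$, which proves the first part.

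By the Gauss-Codazzi equations, the frame components of the Riemann tensor are linear combinations, with constant coefficients, of
\begin{equation}\label{terms}
W^2\ ,\quad \partial_\tau W\ ,\quad \Omega^{-1/n}\partial_iW\ ,\quad
\Omega^{-2/n}\partial_iu\,\partial_ju\ ,\quad \Omega^{-2/n}\partial_i\partial_ju\ .
\end{equation}
The first two are bounded by (\ref{flow}) and (\ref{Wmodel}). For the others we use $\zeta\partial_\zeta=\sin\theta\cos\theta\,\partial_\theta$ and the evenness of $\Psi$, which give
\[
|\zeta\partial_\zeta\Psi|+|(\zeta\partial_\zeta)^2\Psi|\leq C\min(\zeta^2,1)\ .
\]
Here and below $C$ is independent of $t$ and $x$. From (\ref{multi}) we have $|\partial_i\ln h|\leq Ch^{1/n}$ and $|\partial_i\partial_j\ln h|\leq Ch^{2/n}$, and from (\ref{regular}) we have $h/\Omega\leq C/\zeta$. The last three terms in (\ref{terms}) are therefore bounded by $C\min(\zeta^2,1)\,(\zeta^{-1/n}+\zeta^{-2/n})\leq 2C$, as claimed.

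For $t\to0$ this background approaches the early de Sitter space, with $\Omega/\nu\lambda t\to1$ uniformly in $x$. For $t\to\infty$ the scalar reaches the late vacuum at every point except the centers, where it stays in the early one. The centers are thus no longer black holes. They are point charges, off which the field equations hold, surrounded by inflating cores reminiscent of topological inflation \cite{top}. That a diverging gauge kinetic function can make the energy of a point charge finite is known from static solitons \cite{HOR}. Here it removes the curvature singularity of the big bang as well.

\section{Horizons of the black holes}

We return to the general solution (\ref{main}), (\ref{multi}) with finite $\tau_0$, and assume that the cosmology expands, $f'>0$. For $r=|x-x_i|\to0$ at fixed $t$ the metric develops a throat $AdS_2\times S^{D-2}$. As was pointed out for the known solutions \cite{MN,CK1}, the horizon is instead found by keeping $\sigma=t/h$ fixed. With $v=-\ln r$ and $\ell=\ell_i$, this limit gives
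\begin{equation}\label{static}
ds_0^2=-f^{-2}\,(d\sigma+n\sigma\,dv)^2+\ell^2f^{2/n}\,(dv^2+d\vartheta^2)\ ,
\end{equation}
where $d\vartheta^2$ is the metric of the unit sphere $S^{D-2}$. This is the exact solution with $h=\ell^n/r^n$, and it has the Killing vector $\partial_v$. Its ingoing radial light rays obey
\begin{equation}
\frac{d\sigma}{dv}=P(\sigma)\equiv\ell f^\kappa-n\sigma\ .
\end{equation}
Let $\sigma_+$ be the smallest positive zero of $P$, and put
\begin{equation}\label{eta}
R_+=\ell\,f(\sigma_+)^{1/n}\ ,\qquad \eta=-P'(\sigma_+)=n-(n+1)\,R_+W(\sigma_+)\ .
\end{equation}
The function $n\sigma/f^\kappa$ vanishes at $\sigma=0$ and has positive slope there. Hence there is a critical size $\ell_*>0$ such that for all $\ell<\ell_*$ the zero exists and $\eta>0$. Expansion implies $\eta<n$. For the four-dimensional Kastor-Traschen solution one finds $\eta=\sqrt{1-4\lambda\ell}$, and $\ell_*=1/4\lambda$ is the familiar mass bound \cite{BHKT}.

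\begin{quote}\it
Let $0<\eta<n$ at a given center, and let $p$ be any integer with $1\leq p<n/\eta$. Whatever the charges and positions of the other centers, the solution extends through a null hypersurface at $r\to0$, $\sigma\to\sigma_+$. The metric and the scalars are $C^p$ there and the field strength is $C^{p-1}$. The cross sections of the hypersurface are round spheres of radius $R_+$, and behind it lie future trapped spheres. The field equations hold classically on both sides and in the sense of distributions across it.
\end{quote}

The proof is given in Appendix C, where the interior is taken to be that of the static black hole (\ref{static}). Note that $p=1$ is always allowed, and that $p$ can be taken arbitrarily large as $\eta\to0$. Only finite differentiability should be expected for multi-centered solutions \cite{BHKT,CR}, and we do not claim that our value is optimal.

The horizon data have a simple meaning. On the horizon the scalars are frozen at the value $\varphi(\sigma_+)$ that the surrounding universe passes through at one particular instant, and $R_+$ is $\ell$ times the scale factor at that instant. Small black holes single out an instant close to $\tau_0$, which explains the role of this parameter in the coupling (\ref{G}).

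\section{Discussion}

We have determined all theories of the form (\ref{action}) that possess a harmonic family. The generating function $\Omega$ fixes the scalar metric, the gauge couplings and the potential along the family. The shift rule of \cite{BC} is one of the ways in which $\Omega$ can depend on time, and it is the only one for the field content of vector multiplets in five dimensions. Another way is $\Omega=h\,f(t/h)$. It replaces the special expansion laws of the earlier solutions by an arbitrary one, and it gives exact multi-centered black holes in flows between two de Sitter spaces.

Several restrictions should be kept in mind. Our backgrounds are electric and do not rotate, so the rotating solutions of \cite{BC,fake} are outside the classification. Scalars that oscillate are covered only between two turning points, since $G$ would otherwise in general be multi-valued. The coupling (\ref{G}) is smooth along the flow, but it need not extend smoothly to a vacuum that is reached only asymptotically. In the model of Subsection 3.2 it does.

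The construction applies in particular to the superpotentials with two extrema that arise from hyper-multiplets. However, the coupling (\ref{G}) will in general differ from the one that supergravity prescribes, and we do not claim an embedding into such a theory.

Finally, the analysis of Section 4 is local near each horizon, and the bounded curvature in Subsection 3.3 does not imply geodesic completeness, which already fails for the flat slicing of de Sitter space. The global structure of these backgrounds and their stability are left open. It would also be interesting to study the time-reversed solutions, in which the centers approach each other, for general potentials.

\section*{Appendix}

\subsection*{A. The equations of motion}

For the metric (\ref{ansatz}) let $\partial_\tau=N^{-1}\partial_t$ be the unit normal and $W=\partial_\tau\ln B$. The extrinsic curvature of the time slices is $WB^2\hat g_{ij}$, and so
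\begin{equation}
\begin{aligned}
R_{\tau\tau}&=-(n+2)(\partial_\tau W+W^2)+N^{-1}\bar\nabla^2N\ ,\\
R_{\tau i}&=-(n+1)\,\partial_iW\ ,\\
R_{ij}&=\bar R_{ij}-N^{-1}\bar\nabla_i\bar\nabla_jN+B^2\big[\partial_\tau W+(n+2)W^2\big]\,\hat g_{ij}\ .
\end{aligned}
\end{equation}
Bars refer to $B^2\hat g$, while $\nabla$ and $\Delta$ will refer to $\hat g$. At a given point of flat space, the values of the harmonic functions, their gradients and their traceless Hessians can all be chosen independently. The Hessians enter the trace-free part of the $ij$ equations only through $-\partial^I\ln(NB^n)\,\nabla_i\nabla_jh_I$. Hence $NB^n$ depends only on $t$, and we reparameterize $t$ so that $B^n=N^{-1}=\Omega=e^u$. Then $W=\dot\Omega/n$ and
\begin{equation}\label{ricci}
\begin{aligned}
R_{\tau\tau}&=-(n+2)(\partial_\tau W+W^2)-\Omega^{-2/n}\Delta u\ ,\\
R_{ij}&=\hat R_{ij}-\kappa\,\partial_iu\,\partial_ju+\Big(\Omega^{2/n}\big[\partial_\tau W+(n+2)W^2\big]-\frac1n\,\Delta u\Big)\hat g_{ij}\ .
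\end{aligned}
\end{equation}
Define $E^{IJ}=\Omega^2G_{KL}\,\partial^I\chi^K\partial^J\chi^L$ and ${\cal E}_{ij}=E^{IJ}\partial_ih_I\,\partial_jh_J$, with trace ${\cal E}=\hat g^{ij}{\cal E}_{ij}$. The Einstein equations of (\ref{action}) are
\begin{equation}\label{matter}
\begin{aligned}
R_{\tau\tau}&=\langle\partial_\tau\phi,\partial_\tau\phi\rangle-\frac{2V}{n+1}+\kappa^{-1}\Omega^{-2/n}\,{\cal E}\ ,\\
R_{\tau i}&=\langle\partial_\tau\phi,\partial_i\phi\rangle\ ,\\
R_{ij}&=\langle\partial_i\phi,\partial_j\phi\rangle-{\cal E}_{ij}+\frac{2\,\Omega^{2/n}V+{\cal E}}{n+1}\;\hat g_{ij}\ .
\end{aligned}
\end{equation}
For $\hat R_{ij}=0$ and $\Delta h_I=0$ we have $\Delta u=\partial^I\partial^Ju\;\nabla h_I\cdot\nabla h_J$. All equations are then polynomials in the gradients $\nabla h_I$, and they must hold order by order.

The terms without gradients give
\begin{equation}
V=\frac{n+1}2\big[\partial_\tau W+(n+2)W^2\big]\ ,\qquad
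\langle\partial_\tau\phi,\partial_\tau\phi\rangle=-(n+1)\,\partial_\tau W\ ,
\end{equation}
which are (\ref{C3}) and the $tt$ component of (\ref{C1}). The $\tau i$ equation is linear in the gradients and gives the mixed components of (\ref{C1}). The quadratic terms of the $\tau\tau$ equation give
\begin{equation}\label{E}
E^{IJ}=-\kappa\,\partial^I\partial^Ju\ .
\end{equation}
With this relation the gradient terms proportional to $\hat g_{ij}$ cancel in the $ij$ equation. What is left is $\langle\partial^I\phi,\partial^J\phi\rangle=E^{IJ}-\kappa\,\partial^Iu\,\partial^Ju$, i.e.\ the remaining components of (\ref{C1}).

Next, the electric displacement is $q_K{}^I\,\nabla h_I$ with $q_K{}^I=-\Omega^2G_{KL}\,\partial^I\chi^L$. The Maxwell equations say that it is time-independent and divergence-free, so that
\begin{equation}
\partial_tq_K{}^I=0\ ,\qquad \partial^Lq_K{}^I+\partial^Iq_K{}^L=0\ .
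\end{equation}
Eq.\ (\ref{E}) can be written as $\kappa\,\partial^I\partial^Ju=q_K{}^I\,\partial^J\chi^K$. Differentiating it shows that $T^{LIJ}=\partial^Lq_K{}^I\,\partial^J\chi^K$ is symmetric in $L,J$. It is also antisymmetric in $L,I$, and therefore vanishes. Because $\partial^J\chi^K$ is invertible, $q$ is a constant invertible matrix, and a linear transformation of the $h_I$ makes it equal to $\sqrt\kappa$ times the identity. It follows that $\chi^I=\sqrt\kappa\,\partial^Iu$, up to a function of $t$ that is pure gauge. The definition of $q$ then gives $G^{IJ}=-\Omega^2\partial^I\partial^Ju$, which is (\ref{C2}).

With these results the scalar equation becomes
\begin{equation}
\Omega^{-2\kappa}\Big(\Omega^2\,\cD^I\partial^J\phi-\frac\kappa2\grad G^{IJ}\Big)\nabla h_I\cdot\nabla h_J
=\Omega^2\,\cD_t\dot\phi+2\kappa\,\Omega\dot\Omega\,\dot\phi+\grad V\ ,
\end{equation}
and its two sides must vanish separately. This is (\ref{C4}). Every step can be read backwards, and the base space has entered only through $\hat R_{ij}$ and $\Delta h_I$. The conditions are therefore also sufficient, for any Ricci-flat $\hat g$.

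For the last assertion, write $\Omega_\alpha=\partial_\alpha\Omega$ etc.\ and
\[
M_{\alpha\beta}=\Omega_\alpha\Omega_\beta-\Omega\,\Omega_{\alpha\beta}\ .
\]
Since $\cD_\beta\partial_\gamma\phi$ is symmetric in $\beta,\gamma$, the Christoffel formula applied to (\ref{C1}) gives
\begin{equation}\label{chris}
\langle\partial_\alpha\phi,\cD_\beta\partial_\gamma\phi\rangle
=\frac{\kappa}{2\Omega^2}\big(\Omega_\beta\Omega_{\alpha\gamma}+\Omega_\gamma\Omega_{\alpha\beta}-\Omega_\alpha\Omega_{\beta\gamma}-\Omega\,\Omega_{\alpha\beta\gamma}\big)
=\frac\kappa{2\Omega^2}\,\partial_\alpha M_{\beta\gamma}\ .
\end{equation}
By (\ref{C2}), $G^{IJ}$ is the block of $M$ along the $h_I$, so (\ref{chris}) is the tangential part of the second equation in (\ref{C4}). The inner product of the first equation with $\partial_\alpha\phi$ equals $\partial_\alpha\big(\frac\kappa2M_{tt}-\kappa^2\dot\Omega^2+V\big)$, which vanishes by (\ref{C3}).

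\subsection*{B. The four classes}

By (\ref{C1}), the kernel $\cK$ of $d\phi$ is the kernel of $\Omega_{\alpha\beta}$. The matrix $M$ is a sum of two non-negative forms, so its kernel is $\cK_0=\{\xi\in\cK:\ \xi^\alpha\Omega_\alpha=0\}$. Since $G^{IJ}$ is positive definite, a non-zero vector in $\cK_0$ has a non-zero $t$-component. Thus
\[
\dim\cK_0\leq1\ ,\qquad \dim\cK-\dim\cK_0\leq1\ ,\qquad m=k+1-\dim\cK\ .
\]
We work on the open dense set on which both dimensions are locally constant.

Let $\xi$ be a vector field in $\cK$. Contracting (\ref{chris}) with $\xi^\alpha$ gives $\Omega\,\xi^\alpha\Omega_{\alpha\beta\gamma}=-\xi^\alpha\Omega_\alpha\,\Omega_{\beta\gamma}$. Differentiating $\xi^\alpha\Omega_{\alpha\beta}=0$ gives $\xi^\alpha\Omega_{\alpha\beta\gamma}=-\Omega_{\alpha\beta}\,\partial_\gamma\xi^\alpha$. If $e_\gamma$ denotes the coordinate basis, the two relations combine to
\begin{equation}\label{key}
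\partial_\gamma\xi-\frac{\xi^\alpha\Omega_\alpha}\Omega\;e_\gamma\ \in\ \cK\ .
\end{equation}
We shall also use that $\Omega_\alpha\,\partial_\gamma\xi^\alpha=\partial_\gamma(\xi^\alpha\Omega_\alpha)$ for $\xi$ in $\cK$.

If $\cK_0\neq0$, it is spanned by a field $\xi_0=\partial_t-\lambda_I\partial^I$. By (\ref{key}), $\partial_\gamma\xi_0$ lies in $\cK$. It annihilates $\Omega$, and so it lies in $\cK_0$. As it has no $t$-component, it vanishes. Hence the $\lambda_I$ are constant, and $\Omega$ and $\phi$ depend only on $H_I=h_I+\lambda_It$.

If $\cK\neq\cK_0$, choose $\xi$ in $\cK$ with $\xi^\alpha\Omega_\alpha=\Omega$. The same argument shows that $\partial_\gamma\xi-e_\gamma$ lies in $\cK_0$. For $\cK_0=0$ this means $\xi^\alpha=y^\alpha-y_0^\alpha$ with constant $y_0$. For $\cK_0\neq0$ we subtract a multiple of $\xi_0$ so that $\xi^t=0$. Then $\partial_\gamma\xi=e_\gamma-\delta_\gamma^t\,\xi_0$, and so $\xi=(H_I-c_I)\,\partial^I$ with constant $c_I$. In both cases $\xi$ is an Euler field after a translation, so that $\Omega$ is homogeneous of degree one and $\phi$ of degree zero. The four possible values of $(\dim\cK_0,\dim\cK)$ give the four classes.

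Conversely, let $\Omega$ be of one of the four types, with a Hessian of rank $m$. The kernel of the Hessian is then spanned by the translation and dilatation generators of that type. The right-hand sides of (\ref{C1})--(\ref{C3}) are invariant under these transformations, and they define a Riemannian metric and functions $G^{IJ}$, $V$ on the local quotient $\Sigma$. The kernel of $M$ contains at most the translation $\xi_0$, so $G^{IJ}$ is positive definite. Finally, for ${\cal M}=\Sigma$ the vectors $\partial_\alpha\phi$ span the tangent space, and (\ref{C4}) holds by Appendix A.

\subsection*{C. Extension through the horizon}

Near a center, $\ln h=n\ln\ell+nv+\epsilon$ with $\epsilon=O(r^n)$. Here and below, ``smooth'' means smooth in $(r,\sigma,\vartheta)$ up to $r=0$, and $O(r^j)$ means $r^j$ times a smooth function. Note that $\partial_v=-r\partial_r$ preserves these classes. The exact fields are
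\begin{equation}\label{exact}
\begin{gathered}
ds^2=-f^{-2}\,(d\sigma+n\sigma\,dv+\sigma\,d\epsilon)^2+\ell^2f^{2/n}e^{2\epsilon/n}\,(dv^2+d\vartheta^2)\ ,\\
\phi=\varphi(\sigma)\ ,\qquad F=\frac{\sqrt\kappa}{G f^2}\;d\sigma\wedge(n\,dv+d\epsilon)\ .
\end{gathered}
\end{equation}
In the frame $(\partial_\sigma,\partial_v,\partial_\vartheta)$ the inverse metric is thus $g^{-1}=g_0^{-1}+O(r^n)$. With $R=\ell f^{1/n}$, the inverse of (\ref{static}) is
\begin{equation}
g_0^{-1}=R^{-2}\,\big(L\,\bar L+\partial_\vartheta^2\big)\ ,\qquad
L=\partial_v+P\,\partial_\sigma\ ,\qquad \bar L=L-2\ell f^\kappa\,\partial_\sigma\ ,
\end{equation}
where the product of $L$ and $\bar L$ is symmetrized. The null vector $L$ is future directed, since $Lt=h\,\ell f^\kappa>0$ in (\ref{static}).

Because $P$ has a simple zero with slope $-\eta$, the equation $PX_0'=-\eta X_0$ has a smooth solution near $\sigma_+$ with $X_0(\sigma_+)=0$ and $X_0'(\sigma_+)=1$. The function $r^{-\eta}X_0$ is annihilated by $L$. We shall use that, for $b>0$ and smooth $S$, the equation $(P\partial_\sigma-b)\,Y=S$ has a smooth solution. Indeed, in the coordinate $X_0$ we have $P\partial_\sigma=-\eta X_0\,\partial_{X_0}$, and
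\begin{equation}\label{transport}
Y(X_0,\vartheta)=-\frac1\eta\int_0^1w^{\,b/\eta-1}\,S(wX_0,\vartheta)\,dw\ .
\end{equation}

We now construct smooth functions $X=X_0+O(r^n)$ and $\Theta=\vartheta+O(r^n)$ such that the one-form $\omega=dX+\eta X\,dv$ satisfies
\begin{equation}\label{eik}
g^{-1}(\omega,\omega)=O(r^{3n})\ ,\qquad g^{-1}(\omega,d\Theta)=O(r^{3n})\ .
\end{equation}
For $X=X_0$ the first expression is $O(r^n)$. Adding $r^jY(\sigma,\vartheta)$ to $X$, with $j\geq n$, changes it by
\[
c(\sigma)\,r^j\,(P\partial_\sigma+\eta-j)\,Y+O(r^{j+1})\ ,\qquad c=-2\ell f^\kappa X_0'/R^2\neq0\ .
\]
Since $j-\eta>0$, we can use (\ref{transport}) to remove the orders $j=n,\dots,3n-1$ one after the other. In the same way, adding $r^jY$ to $\Theta$ changes the second expression by $\frac12c\,r^j(P\partial_\sigma-j)\,Y+O(r^{j+1})$, and the same orders can be removed. We apply this to the Cartesian components of the unit vector $\vartheta$ and normalize the result. This preserves (\ref{eik}) and makes $\Theta$ a globally defined map to the sphere.

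The functions $(r,X,\Theta)$ are smooth coordinates near $r=0$, $\sigma=\sigma_+$. We define
\begin{equation}
\cU=-r^\eta\ ,\qquad \cV=r^{-\eta}X\ ,
\end{equation}
so that $X=-\cU\cV$, $d\cU=-\eta\,\cU\,dv$ and $d\cV=r^{-\eta}\omega$. The components of the inverse metric are
\begin{equation}
\begin{gathered}
g^{\cU\cV}=\eta\,g^{-1}(dv,\omega)\ ,\qquad g^{\cU\cU}=\eta^2\,\cU^2\,g^{-1}(dv,dv)\ ,\qquad
g^{\cU\Theta}=-\eta\,\cU\,g^{-1}(dv,d\Theta)\ ,\\
g^{\Theta\Theta}=g^{-1}(d\Theta,d\Theta)\ ,\qquad g^{\cV\cV}=r^{-2\eta}\,O(r^{3n})\ ,\qquad g^{\cV\Theta}=r^{-\eta}\,O(r^{3n})\ .
\end{gathered}
\end{equation}
For the static metric, where $X=X_0$ and $\Theta=\vartheta$, they become
\[
g_0^{\cU\cV}=\frac{\eta\,c}2\ ,\qquad g_0^{\cU\cU}=\frac{\eta^2\,\cU^2}{R^2}\ ,\qquad
g_0^{\Theta\Theta}=\frac{\partial_\vartheta^2}{R^2}\ ,
\]
and the others vanish. Here $c$ and $R$ are smooth functions of $\cU\cV$, so $g_0$ is smooth and non-degenerate across $\cU=0$. The static scalars are functions of $\cU\cV$, and the static field strength is such a function times $d\cU\wedge d\cV$. These fields are invariant under $(\cU,\cV)\to(-\cU,-\cV)$, and hence they solve the field equations for both signs of $\cU$.

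Since $3n-2\eta>n$, each component of $g^{-1}$ differs from the static one, at the same $(\cU,\cV,\Theta)$, by a term of the form
\begin{equation}
|\cU|^{\,b}\;Y\big(|\cU|^{1/\eta},\,-\cU\cV,\,\Theta\big)\ ,\qquad b\geq n/\eta\ ,
\end{equation}
with smooth $Y$. The same holds for $\sigma$, and so for the scalars. All derivatives of such a term of order less than $n/\eta$ tend to zero as $\cU\to0$, uniformly for bounded $\cV$. In the two-form $F$ of (\ref{exact}) the differential $dv=-d\cU/(\eta\,\cU)$ occurs at most once in each term, and so $F$ differs from its static value by terms with $b\geq n/\eta-1$.

We can therefore use the given solution for $\cU<0$ and the static one for $\cU\geq0$. The resulting metric and scalars are $C^p$, and $F$ is $C^{p-1}$. Each field equation states that a sum of first derivatives of continuous functions equals a continuous function. As it holds on both sides of $\cU=0$, it holds across this hypersurface in the sense of distributions.

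On $\cU=0$ we have $g^{\cU\cU}=0$ and $\sigma=\sigma_+$, so the hypersurface is null, with round sections of radius $R_+$. Since $L\,\cU>0$, it is crossed by future directed curves only from $\cU<0$ to $\cU>0$. For small $\cU>0$ and $\cV>0$ we have $\sigma<\sigma_+$, and hence $P>0$ and
\[
g_0^{-1}(dR,dR)=-R^{-2}R'^2\,P\,(\ell f^\kappa+n\sigma)<0\ .
\]
Because $f'>0$, the radius $R$ decreases there along the future directed ingoing light rays. Its gradient is time-like, so it decreases along all future directed causal curves, and the spheres are future trapped.

\end{document}
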